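# Locality and hydrodynamics: the relaxation-overlap inequality at every order for classical spins with weak noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, in classical spin systems with an arbitrarily weak energy-conserving noise, the thermodynamics of an observable forces a long-time tail in its autocorrelation function. If the first non-vanishing temperature derivative of a time-reversal-even local observable has order $m$, its autocorrelation function in $d$ dimensions is at least of order $(t\ln t)^{-md/2}$ at all large times. Along a sequence of times it is at least of order $t^{-md/2}$. This is the diffusive *relaxation-overlap inequality*, which Wang *et al.* [arXiv:2509.04098] derived for noiseless dynamics by assuming ergodicity, hydrodynamic spreading and monotonic decay. We assume none of these. The result holds for every $m$ and $d$ at high temperature, and it covers the short-range Ising Hamiltonians of that work. It does not cover exactly zero noise.

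## I. Introduction

Conservation laws limit how fast a many-body system can forget its past. A local excess of energy disappears only by spreading, so observables that are sensitive to the energy relax algebraically. Hydrodynamics predicts these tails by expanding an observable in powers and gradients of the conserved density [1,2].

Capizzi *et al.* [3] proposed that the tails are constrained by equilibrium data. Suppose that the thermal value of an observable varies as the $m$-th power of the change in energy density, and that its autocorrelation function decays as $t^{-\nu}$. Their relaxation-overlap inequality reads

$$
\nu\le \frac{md}{z}, \tag{1}
$$

where $d$ is the dimension and $z$ the dynamical exponent. Wang *et al.* [4] carried Eq. (1) over to classical spins and tested it numerically for $m\le4$, finding $z=2$ for short-range Ising models.

The derivation in Ref. [4] rests on three dynamical assumptions. Ergodicity fixes the plateau of the autocorrelation function in a finite volume. Every observable is taken to spread like the energy, so that finite-size effects start at $t\sim L^z$. Finally, the decay is taken to be monotonic. A Mazur bound [5] can replace the first assumption, but it only controls time averages, and recent work still needs an extra hypothesis to pass from such a bound to finite times [6]. The difficulty is greatest when $md/z>1$: a time average over $[0,T]$ is generically at least of order $1/T$, whether or not there is a tail.

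Rigorous results exist for reversible particle systems. For zero-range [7] and non-gradient exclusion processes [8], the variance of an evolved local function is $At^{-d/2}+o(t^{-d/2})$, with $A$ proportional to the squared first derivative of its equilibrium value. This settles $m=1$ but gives no lower bound for $m\ge2$. Nonlinear observables have also been analysed in solvable models, such as simple exclusion [9] and dephased free fermions [10]. We know of no earlier proof of Eq. (1) at all orders for a dynamics with a generic interacting Hamiltonian part.

In this article we give such a proof, with $z=2$. Following a standard practice in the theory of transport [11,12], we keep the Hamiltonian flow and add an energy-conserving noise of arbitrary strength $\gamma>0$. Ergodicity is then not needed, and the other two assumptions are replaced by theorems.

The idea that a conserved mass confined to a known volume bounds a heat kernel from below is classical [13]. Our confinement estimate is a many-body version of Davies' weighted method [14], and it plays the role of the cutoff estimate of Ref. [7]. The new ingredients are a fractional Sobolev weight, which handles the unbounded Hamiltonian generator, and a time-reversal argument, which gives pointwise positivity for a non-reversible dynamics.

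Section II fixes the notation. Section III introduces the models and states the results, which are proved in Sec. IV. Section V discusses when the inequality is saturated, and Sec. VI concludes. Two technical lemmas are proved in the appendices.

## II. Preliminaries

### A. Spin systems

We place unit vectors $\mathbf S_j$ on the periodic lattice $(\mathbb Z/L\mathbb Z)^d$, with volume $V=L^d$ and sup-norm distance $|j-k|$. Observables are smooth real functions on $(S^2)^V$. A *local* observable is a fixed such function of finitely many spins near the origin.

The Hamiltonian $H=\sum_jH_j$ is a sum of translates of a local observable $H_0$. We assume that $H_0$ is affine in each spin separately and is supported in a set of diameter at most $r\ge1$ containing the origin. We take $L>4r$. Then $H=\mathbf B_j\cdot\mathbf S_j+(\text{terms independent of }\mathbf S_j)$, where the local field $\mathbf B_j$ depends only on the spins $k\ne j$ with $|k-j|\le r$. The Poisson bracket splits as

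$$
\{H,f\}=\sum_jA_jf,\qquad A_j=(\mathbf S_j\times\mathbf B_j)\cdot\partial_{\mathbf S_j}. \tag{2}
$$

The flow of $A_j$ rotates the single spin $\mathbf S_j$ about $\mathbf B_j$ with angular velocity $|\mathbf B_j|$. Each of these flows separately preserves $H$ and the uniform measure.

### B. Thermodynamics

The thermal average $\langle\cdot\rangle_\beta$ is taken with weight $e^{-\beta H}$ relative to the uniform measure. At fixed $\beta$ we write $\langle u,v\rangle=\langle uv\rangle_\beta$ and $\|u\|^2=\langle u,u\rangle$. Every $A_j$ is antisymmetric for this scalar product.

For a local observable $\mathcal O$, let $\mathcal O(\beta)=\lim_{L\to\infty}\langle\mathcal O\rangle_\beta$. Its *overlap order* at $\beta$ is the least $m\ge1$ with $\partial_\beta^m\mathcal O(\beta)\neq0$ [3,4]. For this $m$ we define the linear functional

$$
\kappa(f)=\partial_{\beta'}^m\langle f\rangle_{\beta'}\big|_{\beta'=\beta}, \tag{3}
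$$

in which $f$ is held fixed. Let $\nabla_j$ be the gradient on the $j$-th sphere, and $E_n$ the thermal conditional expectation given the spins with $|j|\le n$.

The letters $K$ and $c$ denote positive constants that may change from line to line. They may depend on $H_0$, $d$, $\beta$ and $\mathcal O$, but not on $L$, on time, or on the parameters $\gamma$ and $s$ introduced below. The following static facts are derived in Appendix A.

**Lemma 1.** *There is $\beta_0>0$, depending only on $H_0$ and $d$, such that the following hold for $|\beta|\le\beta_0$. For smooth $f$,*

$$
\|(1-E_n)f\|^2\le2\sum_{|j|>n}\|\nabla_jf\|^2. \tag{4}
$$

*If $u$ depends only on the spins in a set $\Lambda$, then*

$$
|\kappa(u)|\le K|\Lambda|^{m/2}\|u\|. \tag{5}
$$

*For local $\mathcal O$, $\kappa(\mathcal O)\to\partial_\beta^m\mathcal O(\beta)$ as $L\to\infty$.*

### C. Autocorrelation functions

We write $C_L(t)=\langle\mathcal O(t)\mathcal O\rangle_\beta-\langle\mathcal O\rangle_\beta^2$, where the average includes the noise. The function $C(t)$ is the limit of $C_L(t)$ along any sequence $L\to\infty$ on which it converges pointwise. Such sequences exist because the $C_L$ are uniformly bounded and uniformly Lipschitz.

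## III. Models and results

### A. The models

We impose two conditions on the Hamiltonian:

- **(H1)** The local field never vanishes: $|\mathbf B_j|\ge b>0$.
- **(H2)** $H$ does not depend on the components $S_j^y$.

Both hold, with $b=|h_x|$, for the Ising models

$$
H=\sum_j\left(h_xS_j^x+h_zS_j^z\right)+J\sum_{\langle jk\rangle}S_j^zS_k^z,\qquad h_x\ne0, \tag{6}
$$

in any dimension. These include the tilted-field chain and the square-lattice model of Ref. [4].

Time reversal $\Theta$ flips all the $S_j^y$. An observable is *even* if $\Theta\mathcal O=\mathcal O$.

### B. The noise

We let the precession rate of each spin fluctuate:

$$
d\mathbf S_j=(\mathbf S_j\times\mathbf B_j)\circ\left(dt+\sqrt{2\gamma}\,dW_j\right), \tag{7}
$$

with independent Brownian motions $W_j$ and the Stratonovich convention. The energy is conserved along every trajectory, and every thermal state is stationary. The noise-averaged evolution $P_t$ has the generator

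$$
\mathcal L=\sum_j\left(A_j+\gamma A_j^2\right). \tag{8}
$$

Since the coefficients are smooth and the phase space is compact, $P_tf$ is smooth in time and in the spins whenever $f$ is smooth [15]. The semigroup is a contraction for $\|\cdot\|$, and the smooth functions form a core for its generator. We set

$$
f_t=P_t\mathcal O-\langle\mathcal O\rangle_\beta,\qquad N_L(t)=\|f_t\|^2, \tag{9}
$$

so that $C_L(t)=\langle f_0,f_t\rangle$ and $N_L$ is non-increasing.

### C. Results

Let $D=K_0(\gamma+\gamma^{-1})$, where $K_0\ge1$ depends only on $H_0$, $b$ and $d$ and is fixed in Sec. IV B.

**Theorem 1 (relaxation-overlap inequality).** *Assume (H1), (H2) and $|\beta|\le\beta_0$. Let $\mathcal O$ be an even local observable of finite overlap order $m$. There are constants $c,K,L_0$, independent of $\gamma$, such that for every $\gamma>0$, $L\ge L_0$ and $t\ge t_0:=KD^8$,*

$$
C_L(t)\ge c\,\max\left\{(Dt\ln t)^{-md/2},\;V^{-m}\right\}, \tag{10}
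$$

$$
(1-t^{-1/2})\,N_L(t/2)\le C_L(t)\le N_L(t/2). \tag{11}
$$

*In the thermodynamic limit, moreover,*

$$
\limsup_{t\to\infty}\,(Dt)^{md/2}\,C(t)\ge c. \tag{12}
$$

Equation (10) contains both scalings of Ref. [4], the tail and the plateau, as lower bounds at each individual time. In particular, $C(t)=O(t^{-\nu})$ is possible only if $\nu\le md/2$. Equation (11) says that the decay is monotonic up to a vanishing relative error.

The observables $S_1^x\cdots S_m^x$ of Ref. [4] are even and have order $m$ at $\beta=0$. For them we obtain $\nu\le m/2$ on the chain and $\nu\le m$ on the square lattice, for all $m$. These are the exponents fitted there for $m\le4$.

The second result expresses diffusive spreading. Define an operator $M\ge1$ by

$$
\langle u,Mv\rangle=\langle u,v\rangle+\sum_je^{|j|}\,\langle\nabla_ju\cdot\nabla_jv\rangle_\beta. \tag{13}
$$

It is a self-adjoint elliptic operator on a compact manifold. Its spectrum is therefore discrete, and its real powers and resolvents preserve smoothness.

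**Theorem 2 (diffusive spreading).** *Assume (H1). At every temperature, for smooth $f$, $t\ge0$ and $0\le s\le1/4$,*

$$
\|M^sP_tf\|\le e^{Ds^2t}\,\|M^sf\|. \tag{14}
$$

The norm $\|M^sf\|$ penalizes a dependence on the spin $j$ by a factor $e^{s|j|}$. The growth rate is quadratic in $s$, which confines $f_t$ to a distance of order $\sqrt{Dt}$.

## IV. Theoretical considerations

### A. Precession and dissipation

Let $\phi_{j,\varphi}$ rotate $\mathbf S_j$ by the angle $\varphi$ about $\mathbf B_j$. By (H1) this is a smooth map, and it preserves the thermal state. The average

$$
\Pi_jf=\frac1{2\pi}\int_0^{2\pi}f\circ\phi_{j,\varphi}\,d\varphi
$$

is an orthogonal projection with $A_j\Pi_j=0$. On each precession circle $A_j=\pm|\mathbf B_j|\partial_\varphi$, so Wirtinger's inequality gives

$$
\|(1-\Pi_j)f\|\le b^{-1}\|A_jf\|. \tag{15}
$$

By the antisymmetry of $A_j$,

$$
\langle u,\mathcal Lv\rangle=\sum_j\Big[\langle(1-\Pi_j)u,A_jv\rangle-\gamma\langle A_ju,A_jv\rangle\Big]. \tag{16}
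$$

Thus the Hamiltonian part of the generator is controlled, site by site, by the dissipation.

### B. Proof of Theorem 2

Conjugation by a small power of $M$ barely changes $A_j$ and $\Pi_j$, even after summing over all sites. The following lemma is proved in Appendix B.

**Lemma 2.** *Let $X_j=A_j$ for all $j$, or $X_j=\Pi_j$ for all $j$. There is $K_1$, depending only on $H_0$, $b$ and $d$, such that for $|s|\le1/4$ and smooth $g$,*

$$
\sum_j\left\|\left(M^sX_jM^{-s}-X_j\right)g\right\|^2\le K_1^2s^2\|g\|^2. \tag{17}
$$

Put $g=M^sP_tf$. Then $\frac12\partial_t\|g\|^2=\langle M^sg,\mathcal LM^{-s}g\rangle$. Apply Eq. (16), and in each scalar product act with $M^{-s}$ on the left entry and with $M^s$ on the right entry.

Regard $a=(A_jg)_j$ and $p=((1-\Pi_j)g)_j$ as vectors in the direct sum of $V$ copies of $L^2$. We obtain

$$
\tfrac12\partial_t\|g\|^2=\langle p+\xi_0,\,a+\xi_+\rangle-\gamma\langle a+\xi_-,\,a+\xi_+\rangle .
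$$

By Lemma 2, each of the errors $\xi_0,\xi_\pm$ has norm at most $\eta=K_1s\|g\|$. We have $\langle p,a\rangle=\sum_j\langle g,A_jg\rangle=0$, and $\|p\|\le\|a\|/b$ by Eq. (15). Hence

$$
\begin{aligned}
\tfrac12\partial_t\|g\|^2&\le-\gamma\|a\|^2+(2\gamma+1+b^{-1})\,\eta\|a\|+(1+\gamma)\eta^2\\
&\le\left[\frac{(2\gamma+1+b^{-1})^2}{4\gamma}+1+\gamma\right]K_1^2s^2\|g\|^2 .
\end{aligned}
$$

For a suitable $K_0$ the last line is at most $Ds^2\|g\|^2$. Integrating in time proves Eq. (14). ∎

### C. The overlap of a localized observable

From now on $|\beta|\le\beta_0$.

**Lemma 3.** *For smooth $f$ and $0<s\le1/4$,*

$$
\|(1-E_n)f\|\le3e^{-ns}\|M^sf\|, \tag{18}
$$

$$
|\kappa(f)|\le Ks^{-md/2}\|M^sf\|. \tag{19}
$$

*Proof.* Split $f=f_<+f_>$ according to whether the eigenvalue of $M$ is at most $e^n$ or larger. Then $\|f_>\|\le e^{-ns}\|M^sf\|$. By Eq. (4),

$$
\|(1-E_n)f_<\|^2\le2e^{-n}\|M^{1/2}f_<\|^2\le2e^{-2ns}\|M^sf\|^2.
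$$

Adding the two contributions gives Eq. (18).

Next take $\ell=\lceil1/s\rceil$ and write $f=\sum_{i\ge0}u_i$, with $u_0=E_\ell f$ and $u_i=(E_{(i+1)\ell}-E_{i\ell})f$ for $i\ge1$. The sum is finite. Each $u_i$ depends on at most $[3(i+1)\ell]^d$ spins. Its norm is at most $3e^{-i}\|M^sf\|$, by Eq. (18) for $i\ge1$ and because $M\ge1$ for $i=0$. Applying Eq. (5) to each term and summing gives Eq. (19). ∎

Since all thermal states are stationary, $\kappa(f_t)=\kappa(\mathcal O)$ at all times. This is the only place where we use the conservation of the overlap. By Lemma 1, $|\kappa(\mathcal O)|\ge\frac12|\partial_\beta^m\mathcal O(\beta)|$ for $L\ge L_0$. Therefore

$$
\|M^sf_t\|\ge c\,s^{md/2}\qquad(t\ge0,\ 0<s\le1/4). \tag{20}
$$

Equation (5), applied to the whole lattice, likewise gives

$$
N_L(t)\ge cV^{-m}. \tag{21}
$$

### D. Lower bounds on $N_L$

Because $\mathcal O$ is local, there is $Q\ge1$ independent of $L$ with $\|M^{1/2}f_0\|\le Q$. Theorem 2 gives $\|M^sf_t\|\le Qe^{Ds^2t}$ for $s\le1/4$. We combine this with Eq. (20) through the spectral Hölder inequality

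$$
\|M^{\theta\sigma}f\|\le\|f\|^{1-\theta}\|M^\sigma f\|^\theta,\qquad 0\le\theta\le1 .
$$

In this subsection $T=Dt\ge100$.

*A bound at every time.* Choose $\theta=1/\ln T\le1/2$ and $\sigma=(\ln T/T)^{1/2}\le1/4$, so that $s=\theta\sigma=(T\ln T)^{-1/2}$. Then

$$
\|M^sf_t\|\le\|f_t\|^{1-\theta}(QT)^\theta\le eQ\,\|f_t\|^{1-\theta}.
$$

By Eq. (20), $N_L(t)^{1-\theta}\ge x:=c_1(T\ln T)^{-md/2}$, with a constant $c_1\le1$. Since $x\le1$ and $(1-\theta)^{-1}\le1+2\theta$, we get $N_L(t)\ge x^{1+2\theta}$. Also $x^{2\theta}\ge c_1T^{-2md\theta}=c_1e^{-2md}$. Hence

$$
N_L(t)\ge c\,(Dt\ln Dt)^{-md/2}. \tag{22}
$$

*A bound without the logarithm.* Let $t_i=4^{-i}t$ and $s_i=2^iT^{-1/2}$ for $i\ge0$, so that $Ds_i^2t_i=1$. (Within this paragraph the index $i=0$ labels the time $t$ itself.) Let $I\ge1$ be the largest index with $s_I\le1/4$, and put $y_i=\|M^{s_i}f_{t_i}\|$. Theorem 2 and Hölder's inequality with $\theta=1/2$ give

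$$
y_i\le e\,\|M^{s_i}f_{t_{i+1}}\|\le e\,N_L(t_{i+1})^{1/4}\,y_{i+1}^{1/2}\quad(i<I),\qquad y_I\le eQ .
$$

Iterating,

$$
y_0^2\le e^4Q\prod_{i=1}^IN_L(t_i)^{2^{-i}},
$$

while Eq. (20) gives $y_0^2\ge cT^{-md/2}$.

Define $U_L(t)=(Dt)^{md/2}N_L(t)$, so that $N_L(t_i)=T^{-md/2}\,2^{imd}\,U_L(t_i)$. We have $\sum_ii2^{-i}\le2$. Also $2^I>\sqrt T/8$, so $T^{2^{-I}}$ is bounded. It follows that

$$
\prod_{i=1}^IU_L(4^{-i}t)^{2^{-i}}\ge c_2 \tag{23}
$$

for a constant $c_2>0$.

Equations (21)–(23) use neither (H2) nor the parity of $\mathcal O$.

### E. Time reversal and monotonicity

We now pass from $N_L$ to $C_L$. Let $\Theta_j$ flip $S_j^y$ alone, so that $\Theta=\prod_j\Theta_j$. By (H2), the $\Theta_j$ are commuting self-adjoint involutions that leave all local fields unchanged.

The field $\mathbf B_j$ lies in the $xz$ plane. Thus $\Theta_j$ maps each precession circle of spin $j$ to itself and reverses its orientation. Consequently $\Theta_j\Pi_j=\Pi_j$ and $\Theta A_j\Theta=-A_j$, and the adjoint semigroup is $P_t^*=\Theta P_t\Theta$. For even $\mathcal O$,

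$$
C_L(2t)=\langle P_t^*f_0,P_tf_0\rangle=\langle\Theta f_t,f_t\rangle. \tag{24}
$$

For odd $\mathcal O$ the last expression would carry a minus sign, which is why the parity matters.

A product of signs is negative only if one of its factors is, so $1-\Theta\le\sum_j(1-\Theta_j)$ as operators. The projection $(1-\Theta_j)/2$ is orthogonal to $\Pi_j$, so $1-\Theta_j\le2(1-\Pi_j)$. Equations (15) and (16) then give

$$
0\le N_L(t)-C_L(2t)\le\frac2{b^2}\sum_j\|A_jf_t\|^2=-\frac{N_L'(t)}{b^2\gamma}. \tag{25}
$$

It remains to show that $N_L$ varies slowly. For complex $f$, Eqs. (15) and (16) imply

$$
|\mathrm{Im}\langle f,\mathcal Lf\rangle|\le(b\gamma)^{-1}\,\mathrm{Re}\langle f,-\mathcal Lf\rangle .
$$

A contraction semigroup whose generator satisfies this sector bound extends to a holomorphic contraction semigroup on $|\arg t|<\arctan(b\gamma)$ [16, Theorem IX.1.24]. Cauchy's estimate on a disc centred at $t$ yields

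$$
\|\mathcal L^kf_t\|\le k!\left(\frac{\sqrt{1+(b\gamma)^{-2}}}{t}\right)^kQ\le k!\left(\frac{KD}t\right)^kQ .
$$

Generators of contraction semigroups also satisfy the Kallman–Rota inequality $\|\mathcal Lf\|^2\le4\|f\|\,\|\mathcal L^2f\|$ [17]. If $\mathcal Lf_t\ne0$, the successive ratios $\|\mathcal L^{i+1}f_t\|/\|\mathcal L^if_t\|$ therefore decrease by at most a factor of $4$ at each step. Multiplying the first $k$ ratios gives

$$
\frac{\|\mathcal Lf_t\|}{\|f_t\|}\le2^{k-1}\left(\frac{\|\mathcal L^kf_t\|}{\|f_t\|}\right)^{1/k},
$$

which is trivially true also when $\mathcal Lf_t=0$.

Take $k=2md$. If the constant in $t_0$ is large enough, Eq. (22) implies $N_L(t)\ge t^{-md}$ for $t\ge t_0/2$. For these times $\|f_t\|^{-1/k}\le t^{1/4}$, and

$$
\frac{|N_L'(t)|}{N_L(t)}\le2\,\frac{\|\mathcal Lf_t\|}{\|f_t\|}\le KD\,t^{-3/4}. \tag{26}
$$

### F. Proof of Theorem 1

By Eqs. (25) and (26), the relative difference between $C_L(t)$ and $N_L(t/2)$ is at most $KD^2t^{-3/4}$. After enlarging the constant in $t_0$, this is at most $t^{-1/2}$ for $t\ge t_0$. This proves Eq. (11).

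We may assume $t_0\ge\max(4,D)$. For $t\ge t_0$ we then have $C_L(t)\ge N_L(t)/2$ and $\ln Dt\le2\ln t$. Equation (10) follows from Eqs. (21) and (22).

To prove Eq. (12), suppose that $(Dt)^{md/2}C(t)\le\epsilon$ for all $t\ge t_*$, where $\epsilon>0$ and $t_*\ge t_0$. By Eq. (11), $\limsup_LU_L(t)\le2\epsilon$ for $t\ge t_*$, along the sequence that defines $C$. For $t<t_*$ we have $U_L(t)\le(Dt_*)^{md/2}Q^2$.

In Eq. (23), the factors with $4^{-i}t<t_*$ carry a total exponent of at most $2(t_*/t)^{1/2}$. The total exponent of the remaining factors tends to one as $t\to\infty$. Letting first $L\to\infty$ and then $t\to\infty$ gives $2\epsilon\ge c_2$. The limit superior in Eq. (12) is thus at least $c_2/2$. ∎

## V. Discussion: on the saturation of the inequality

The simulations of Ref. [4] are compatible with equality in Eq. (1). Hydrodynamics suggests, however, that gradient terms can dominate at high order [1–3]. Our estimates make this rigorous.

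Let $\tau$ be the translation by one site along an axis, and put $\mathcal G=\tau H_0-H_0$. Adding a multiple of $\mathcal G$ to an observable does not change its thermal value at any temperature.

**Proposition 3.** *Assume (H1), (H2), $\gamma>0$ and $\beta=0$, and let $\mathcal O$ be even and local. There is at most one real $\alpha$ for which the autocorrelation function of $\mathcal O+\alpha\mathcal G$ is $O(t^{-\nu})$ with some $\nu>d/2+1$.*

Here the thermodynamic limits are taken along a common sequence of sizes.

*Proof.* The observable $H_0$ has overlap order one, because $\partial_\beta\langle H_0\rangle_\beta=-\mathrm{Var}(H)/V$. At $\beta=0$ this is a nonzero constant for large $L$, since $H$ is a non-constant, translation-invariant sum of orthogonal monomials.

Fix $\delta>0$ and put $g_t=P_tH_0-\langle H_0\rangle_0$. By Eq. (22), $\|g_t\|\ge t^{-d/4-\delta}$ for large $t$. Take $n=\lceil t^{1/2+\delta}\rceil$ and $s=t^{-1/2}$ in Eqs. (14) and (18). For large $t$ they give $\|(1-E_n)g_t\|\le\|g_t\|/10$.

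For $L>4n+2$, the function $E_ng_t$ and its translate by $2n+1$ sites are independent and centred. Hence

$$
(2n+1)\|P_t\mathcal G\|\ge\|(\tau^{2n+1}-1)g_t\|\ge\left(0.9\sqrt2-0.2\right)\|g_t\|\ge\|g_t\| .
$$

Thus $\liminf_L\|P_t\mathcal G\|^2\ge t^{-d/2-1-6\delta}$ for large $t$.

On the other hand, integrating Eq. (25) gives, for any even observable,

$$
N_L(t)\le e^{-b^2\gamma t}N_L(0)+b^2\gamma\int_0^te^{-b^2\gamma(t-u)}\,C_L(2u)\,du .
$$

So $C(t)=O(t^{-\nu})$ implies $\limsup_LN_L(t)=O(t^{-\nu})$. If this held for two values of $\alpha$ with $\nu>d/2+1$, the triangle inequality would give $\limsup_L\|P_t\mathcal G\|^2=O(t^{-\nu})$. For small $\delta$ this contradicts the lower bound. ∎

When $(m-1)d>2$, the equality $\nu=md/2$ therefore fails for generic observables of order $m$. Thermodynamics bounds the exponent but does not determine it.

The value $md/2$ is nevertheless attained in a slightly larger class of dynamics. Take $H=\sum_jS_j^x$ and add to $\mathcal L$ the term $\sum_{\langle jk\rangle}(\Phi_{jk}-1)$, where $\Phi_{jk}$ exchanges two neighbouring spins. Theorem 1 remains valid, for the following reasons:

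- Lemma 2 holds for $\Phi_{jk}$ by the argument given for $\Pi_j$.
- The new contribution to Eq. (16) is $-\frac12\sum\langle(1-\Phi_{jk})u,(1-\Phi_{jk})v\rangle$. In Sec. IV B it is estimated like the term proportional to $\gamma$.
- The new term is symmetric, non-positive and commutes with $\Theta$. The sector bound is unchanged, and the last equality in Eq. (25) becomes "$\le$".

At $\beta=0$, a product of $S_j^x$ over a set of $m$ sites has order $m$. Its autocorrelation function is $3^{-m}$ times the probability that simple exclusion, started from that set, occupies it again at time $t$. By Liggett's comparison inequality [18, Proposition VIII.1.7], this is at most the probability that $m$ independent walkers all lie in the set, which is $O(t^{-md/2})$.

## VI. Conclusions and perspectives

We have proved the diffusive relaxation-overlap inequality at every overlap order and in every dimension, for classical spins with an arbitrarily weak energy-conserving noise. The bound is pointwise in time and uniform in the volume. It requires no ergodicity, hydrodynamic limit or spectral gap of the dynamics.

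The noise is essential to the proof. The constant $D$ and the onset time $t_0$ diverge as $\gamma\to0$, so we make no claim about the strictly Hamiltonian flow simulated in Ref. [4]. What follows is that a violation of $\nu\le md/2$ by an even observable could not survive the addition of any amount of this noise.

Other questions remain open. We have shown that spreading is at most diffusive, but we have not proved matching upper bounds on $C(t)$ for the models (6). Power-law couplings, which are also studied in Ref. [4], are incompatible with the exponential weight in Eq. (13). Finally, the temperature is restricted only through Lemma 1, so Theorem 1 extends to any thermal state that satisfies its estimates with some finite constants.

## Appendix A: Static estimates

*Equation (4).* We use the Bakry–Émery criterion [19]. If $\mathrm{Ric}+\mathrm{Hess}\,W\ge\rho>0$ on a compact manifold, the probability measure proportional to $e^{-W}$ satisfies $\mathrm{Var}f\le\rho^{-1}\langle|\nabla f|^2\rangle$.

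A product of unit two-spheres has $\mathrm{Ric}=1$. By the finite range of the interaction, the Hessian of $H$ with respect to any set of spins is bounded uniformly in $L$. For small $\beta_0$, the conditional measure of the spins with $|j|>n$ therefore satisfies the criterion with $\rho=1/2$. Averaging over the remaining spins gives Eq. (4).

*Equation (5).* At inverse temperature $\zeta$, the marginal density of a configuration $\omega$ on $\Lambda$ is $p_\zeta(\omega)=Z^\omega(\zeta)/Z(\zeta)$. Here $Z^\omega$ is the partition function with the spins in $\Lambda$ frozen to $\omega$.

Expand $\prod_j[1+(e^{-\zeta H_j}-1)]$, and call two indices adjacent if $|j-k|\le2r$. Both $Z$ and $Z^\omega$ become partition functions of connected polymers $\Gamma$, with weights

$$
|w(\Gamma)|\le\left(e^{|\zeta|\,\|H_0\|_\infty}-1\right)^{|\Gamma|}.
$$

The two sets of weights agree on polymers farther than $r$ from $\Lambda$. For small $\beta_0$ and complex $|\zeta|\le3\beta_0$, they satisfy

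$$
\sum_{\Gamma'\text{ incompatible with }\Gamma}|w(\Gamma')|\,e^{|\Gamma'|}\le|\Gamma| .
$$

By the Kotecký–Preiss theorem [20], $\ln Z$ and $\ln Z^\omega$ are then absolutely convergent sums over clusters, analytic in $\zeta$. The clusters containing a given index contribute at most $1$ in absolute value. Clusters far from $\Lambda$ cancel in the ratio, so

$$
|\ln p_\zeta(\omega)|\le2(2r+1)^d\,|\Lambda|. \tag{A1}
$$

Put $\rho_\zeta=p_{\beta+\zeta}/p_\beta$. By Eq. (A1) and Cauchy's estimate,

$$
\ln\rho_\zeta=\zeta\psi+O\left(|\zeta|^2|\Lambda|\right)\qquad(|\zeta|\le\beta_0),
$$

uniformly in $\omega$, with $\psi(\omega)$ real. For $|\zeta|\le R:=\beta_0|\Lambda|^{-1/2}/2$ the error term is bounded, and so $|\rho_\zeta|^2\le K\rho_{2\mathrm{Re}\,\zeta}$. The function $\rho_{2\mathrm{Re}\,\zeta}$ is a probability density relative to the thermal state, whence $\|\rho_\zeta\|\le K$.

Thus $|\langle u\rangle_{\beta+\zeta}|=|\langle u\rho_\zeta\rangle_\beta|\le K\|u\|$ on the disc of radius $R$. Cauchy's estimate for the $m$-th derivative gives Eq. (5).

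*Thermodynamic limit.* For fixed $\Lambda$, each Taylor coefficient of $\ln p_\zeta$ at $\zeta=0$ involves only clusters of bounded size, so it is independent of $L$ for large $L$. Equation (A1) and Vitali's theorem give the convergence of $\langle\mathcal O\rangle_\zeta$ and of all its derivatives. ∎

## Appendix B: Commutator estimates

Write $q_k(u,v)=\langle\nabla_ku\cdot\nabla_kv\rangle_\beta$, and define the seminorms

$$
\|u\|_j^2=\sum_{|k-j|\le r}e^{|k|}\,q_k(u,u).
$$

They satisfy $\|u\|_j\le\|M^{1/2}u\|$ and $\sum_j\|u\|_j^2\le(2r+1)^d\|M^{1/2}u\|^2$. In this appendix, $K$ depends only on $H_0$, $b$ and $d$.

*Step 1.* We show that

$$
|\langle u,[M,X_j]v\rangle|\le K\|u\|_j\|v\|_j. \tag{B1}
$$

Let $\mathbf Y_k=\mathbf S_k\times\partial_{\mathbf S_k}$. Then $\nabla_ku\cdot\nabla_kv=\sum_aY_k^au\,Y_k^av$ and $A_j=-\mathbf B_j\cdot\mathbf Y_j$.

For $X_j=A_j$, antisymmetry gives

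$$
\begin{aligned}
\langle u,[M,A_j]v\rangle&=\sum_ke^{|k|}\big[q_k(u,A_jv)+q_k(A_ju,v)\big]\\
&=\sum_{k,a}e^{|k|}\Big[\langle Y_k^au,[Y_k^a,A_j]v\rangle+\langle[Y_k^a,A_j]u,Y_k^av\rangle\Big].
\end{aligned}
$$

The second line uses $\langle A_j(Y_k^au\,Y_k^av)\rangle_\beta=0$. The commutator $[Y_k^a,A_j]$ vanishes for $|k-j|>r$. Otherwise it is a combination of the components of $\mathbf Y_j$ with bounded coefficients. For those $k$, the weights $e^{|k|}$ and $e^{|j|}$ differ by a factor of at most $e^r$, and Eq. (B1) follows.

For $X_j=\Pi_j$,

$$
\langle u,[M,\Pi_j]v\rangle=\sum_ke^{|k|}\big[q_k(u,\Pi_jv)-q_k(\Pi_ju,v)\big].
$$

The terms with $|k-j|>r$ vanish, because $\mathbf Y_k$ then commutes with the self-adjoint operator $\Pi_j$. The map $\phi_{j,\varphi}$ preserves the thermal state, moves only spin $j$, and has bounded derivatives by (H1). For the remaining $k$, the chain rule therefore gives

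$$
q_k(\Pi_jv,\Pi_jv)\le K\big[q_k(v,v)+q_j(v,v)\big].
$$

This proves Eq. (B1) for $\Pi_j$.

*Step 2.* For $x,y>0$ and $|s|<1$,

$$
x^s-y^s=(x-y)\,\frac{\sin\pi s}{\pi}\int_0^\infty\frac{\lambda^s\,d\lambda}{(x+\lambda)(y+\lambda)}.
$$

Let $R_\lambda=(M+\lambda)^{-1}$, and let $u_j$ and $g$ be finite combinations of eigenfunctions of $M$. Taking matrix elements in the eigenbasis gives

$$
\langle u_j,[M^s,X_j]M^{-s}g\rangle=\frac{\sin\pi s}{\pi}\int_0^\infty\lambda^s\,\langle R_\lambda u_j,[M,X_j]R_\lambda M^{-s}g\rangle\,d\lambda .
$$

Sum over $j$, insert Eq. (B1), and apply the Cauchy–Schwarz inequality in $j$ and $\lambda$:

$$
\Big|\sum_j\langle u_j,[M^s,X_j]M^{-s}g\rangle\Big|^2\le Ks^2\left(\sum_j\int_0^\infty\|M^{1/2}R_\lambda u_j\|^2\,d\lambda\right)\int_0^\infty\lambda^{2s}\,\|M^{1/2-s}R_\lambda g\|^2\,d\lambda .
$$

Both integrals are evaluated by the spectral theorem, using

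$$
\int_0^\infty\frac{x\,d\lambda}{(x+\lambda)^2}=1,\qquad \int_0^\infty\frac{\lambda^{2s}x^{1-2s}\,d\lambda}{(x+\lambda)^2}=\frac{2\pi s}{\sin2\pi s}\le\frac\pi2\quad(|s|\le1/4).
$$

The squared sum is thus at most $Ks^2\|g\|^2\sum_j\|u_j\|^2$. Since $[M^s,X_j]M^{-s}=M^sX_jM^{-s}-X_j$, duality gives Eq. (17) for such $g$. It extends to all smooth $g$, whose eigenfunction expansions converge together with all their derivatives. ∎
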